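\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\val}[1]{\langle #1\rangle}

\begin{document}

\title{Multistability as Maximal Price Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We consider a protein with $m$ phosphorylation states, which one kinase and
one phosphatase interconvert along the edges of a network $G$, under
mass-action kinetics. How many steady states can coexist, and how many of them
can be stable? Even for $n$ sites modified in a fixed order, the upper bound
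$2n-1$ of Wang and Sontag was, to our knowledge, known to be attained only for
$n\leq4$, and the best general construction had $\lfloor n/2\rfloor+1$ stable
states.

We read the steady-state concentrations as the prices of an exchange mechanism
on $G$, and bound the number of steady states by a complexity $\pi\leq m$ of
these prices. For generic rates the prices have no common factor, and $\pi=m$.

Our main result is that, for \emph{every} modification network, the largest
number of steady states is exactly $2m-3$ and the largest number of stable
ones is exactly $m-1$. For $n$ ordered sites these numbers are $2n-1$ and $n$.
For $n$ sites modified in any order they are $2^{n+1}-3$ and $2^{n}-1$.

\textbf{MSC Classification}: 92C42, 92C45, 37C25, 05C50.

\textbf{Keywords}: multisite phosphorylation, multistability, spanning trees,
price complexity.

\section{Introduction}

A protein that can be phosphorylated at several sites may settle into one of
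several stable states, and so store information. The literature on this
phenomenon is large, and we recall only the work that bears on the
\emph{number} of states.

Most of it concerns the \emph{chain}, in which $n$ sites are filled in a fixed
order and emptied in the reverse order. Bistability for $n=2$ was found in
\cite{MHK} and proved in \cite{HR}. Wang and Sontag \cite{WS} showed that the
chain has at most $2n-1$ steady states and can have $2\lfloor n/2\rfloor+1$
(see also \cite{GRPD}). Flockerzi, Holstein and Conradi \cite{FHC} reached
$2n-1$ for $n=3$ and $n=4$. Feliu, Rendall and Wiuf \cite{FRW} proved that
$\lfloor n/2\rfloor+1$ steady states can be stable at once. As far as we know,
the sharpness of the bound $2n-1$ for $n\geq5$, and the largest number of
stable states, have remained open.

A second strand, due to Thomson and Gunawardena \cite{TG1,TG2}, lets the sites
be modified in any order, so that the protein has $2^{n}$ forms. They
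parametrized the steady states by means of spanning trees, and exhibited a
number of stable states that grows linearly with $n$. We know of no
superlinear lower bound. The closest precedent is the result of Owen and
Horowitz \cite{OH} that $n$ unordered binding sites can make the unique steady
state of a linear scheme exponentially sensitive to an input.

We determine both numbers exactly, for these two networks and for all the
other networks of Definition \ref{network}.

The idea comes from the study of money by Dubey, Sahi and Shubik \cite{DSS}.
They attach to a directed graph the prices that conserve value along its
edges, and write these prices as sums over spanning trees. They then measure
complexity by asking which edge weights influence the prices once common
factors have been cancelled. In their setting simple prices are desirable, and
the star wins. In ours the prices are concentrations, and a \emph{complex}
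price system is what leaves room for many steady states.\footnote{The tree
formula itself is much older \cite{KA,Hill}, and was applied to these networks
in \cite{TG1,TG2}. What we take from \cite{DSS} is the analysis of influence
and cancellation. Our measure of complexity is not theirs, though it is defined
in the same spirit.}

The argument has three steps. First, no edge weight influences all the prices,
so they have no common factor; value conservation then forces them to be a
basis for a space of polynomials. Second, we use this freedom to make the
steady-state equation vanish identically, and perturb it \emph{to second
order} so as to place its roots wherever we like. Third, we show that the
resulting steady states have at most one unstable direction each, so that an
index count gives the number of stable ones.

\section{The Emergence of Multistability\label{model}}

\begin{definition}
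\label{network}A \emph{modification network} with $n\geq2$ sites is a directed
simple graph $G$ on a set of \emph{forms} $\{1,\ldots,m\}$, each having a
\emph{level} $|i|\in\{0,\ldots,n\}$, with the following properties.
\begin{enumerate}
\item Exactly one form $\bot$ has level $0$, and exactly one form $\top$ has
level $n$. The other forms are called \emph{intermediate}.
\item Each edge $ij$ goes \emph{up} ($|j|>|i|$) or \emph{down} ($|j|<|i|$). It
is called \emph{short} if it changes the level by one.
\item A short up edge leaves each $i\neq\top$, a short down edge leaves each
$i\neq\bot$, and the short edges form a strongly connected graph.
\end{enumerate}
\end{definition}

In the \emph{chain} the forms are $0,\ldots,n$. In the \emph{cube} they are the
subsets of $\{1,\ldots,n\}$. In both, an edge adds or removes one phosphate.
Longer (``processive'') edges are allowed but not required.

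The kinase $\mathsf{E}$ catalyzes the up edges, and the phosphatase
$\mathsf{F}$ the down edges:
\begin{align*}
\mathsf{S}_i+\mathsf{E}&\rightleftarrows\mathsf{Y}_i\quad(i\neq\top), &
\mathsf{Y}_i&\to\mathsf{S}_j+\mathsf{E}\quad(ij\text{ up}),\\
\mathsf{S}_i+\mathsf{F}&\rightleftarrows\mathsf{Z}_i\quad(i\neq\bot), &
\mathsf{Z}_i&\to\mathsf{S}_j+\mathsf{F}\quad(ij\text{ down}).
\end{align*}
All rate constants are positive. We write $\kappa_i^{\pm}$ for the association
constants, $k_{ij}$ for the catalytic constants, and $K_i^{\pm}$ for the
Michaelis constants.\footnote{Thus $\kappa_i^{+}K_i^{+}$ is the dissociation
rate constant of $\mathsf{Y}_i$ plus the sum of $k_{ij}$ over the up edges
leaving $i$, and similarly for $\mathsf{Z}_i$.} Concentrations are denoted by
lower-case letters, with $y_\top=z_\bot=0$ and $t_i=s_i+y_i+z_i$. The
mass-action equations are
\begin{equation}
\begin{gathered}
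\dot y_i=\kappa_i^{+}(es_i-K_i^{+}y_i),\qquad
\dot z_i=\kappa_i^{-}(fs_i-K_i^{-}z_i),\\
\dot t_j=\sum\nolimits_{ij\in G}v_{ij}-\sum\nolimits_{ji\in G}v_{ji},
\end{gathered}
\label{ode}
\end{equation}
where $v_{ij}=k_{ij}y_i$ on up edges and $v_{ij}=k_{ij}z_i$ on down edges,
together with the conservation of the totals
\[
E=e+\sum y_i,\qquad F=f+\sum z_i,\qquad S=\sum t_i .
\]
A \emph{class} is the set of nonnegative states with given $E,F,S>0$. It is a
polytope of dimension $3m-3$. By the \emph{Jacobian} we mean that of the system
restricted to its class. A steady state is \emph{nondegenerate} if its Jacobian
is invertible, and \emph{stable} if all the eigenvalues have negative real
part.

We next define prices. Let $b=(b_{ij})$ be positive weights on the edges. Given
$u>0$, put $b_{ij}(u)=ub_{ij}$ on up edges and $b_{ij}(u)=b_{ij}$ on down
edges. The equation of \emph{value conservation}
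\begin{equation}
\sum\nolimits_{i}p_ib_{ij}(u)=p_j\sum\nolimits_{i}b_{ji}(u)\quad\text{for all }j
\label{price}
\end{equation}
has a one-dimensional space of solutions, spanned by the positive vector
\begin{equation}
p_i(u)=\sum\nolimits_{T\in\mathcal{T}_i}u^{\mathrm{up}(T)}
\prod\nolimits_{jl\in T}b_{jl}.
\label{tree}
\end{equation}
Here $\mathcal{T}_i$ is the set of spanning trees directed towards $i$, and
$\mathrm{up}(T)$ is the number of up edges in $T$ (see \cite{Hill,DSS}). We
define the \emph{price complexity} to be
\[
\pi(b)=\dim\operatorname{span}\{p_1(u),\ldots,p_m(u)\}\leq m,
\]
the span being taken in $\mathbb{R}[u]$. The \emph{efficiencies} of a system of
rate constants are the weights $k_{ij}/K_i^{+}$ on up edges and
$k_{ij}/K_i^{-}$ on down edges.

\begin{theorem}
\label{upper}If the efficiencies are $b$, then each class contains at most
$2\pi(b)-3$ steady states, and at most $\pi(b)-1$ stable ones.
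\end{theorem}

Our main result says that the largest values of these bounds are always
attained.

\begin{theorem}
\label{lower}For every modification network with $m$ forms there are rate
constants for which the class $E=F=1$, $S=2$ contains exactly $2m-3$ steady
states, all nondegenerate. Of these, $m-1$ are stable, and each of the other
$m-2$ has exactly one unstable direction.
\end{theorem}

\begin{corollary}
The largest numbers of steady states and of stable steady states in a class,
over all rate constants and totals, are as follows:
\[
\begin{tabular}{|c|c|c|c|}\hline
& Any $G$ & Chain & Cube\\\hline
Steady states & $2m-3$ & $2n-1$ & $2^{n+1}-3$\\\hline
Stable steady states & $m-1$ & $n$ & $2^{n}-1$\\\hline
\end{tabular}
\]
\end{corollary}

\begin{remark}
Suppose that each site of the cube has its own two efficiencies, unaffected by
the other sites. Then the prices are proportional to constant multiples of
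$u^{|i|}$. Hence $\pi=n+1$, and there are at most $2n-1$ steady states. So
exponential multistability requires the sites to interact.
\end{remark}

\begin{remark}
By nondegeneracy, the conclusion of Theorem \ref{lower} holds on an open set
of rate constants and totals. We do not estimate the size of this set, and make
no claim that it contains physiological values.
\end{remark}

\section{Characterization of Steady States\label{steady}}

\subsection{Prices and parameters}

For $g\in\mathbb{R}^m$ write $\val{g}=\sum_ig_ip_i(u)$. This polynomial is the
value of the bundle $g$.

\begin{lemma}
\label{ends}We have $p_\bot(0)>0$, and $p_i(0)=0$ for $i\neq\bot$. We have
$\deg p_\top=m-1$, and $\deg p_i\leq m-2$ for $i\neq\top$.
\end{lemma}

\begin{proof}
A tree directed towards $i$ has one edge leaving each form other than $i$.
Edges leaving $\bot$ go up, and edges leaving $\top$ go down. This gives the
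statements for $i\neq\bot$ and $i\neq\top$. Any choice of one down edge at each
form other than $\bot$ is a tree directed towards $\bot$, so $p_\bot(0)>0$. The
same argument with up edges gives $\deg p_\top=m-1$.
\end{proof}

Given rate constants and any positive vector $\gamma$, put
\[
\alpha_i=\gamma_i/K_i^{+},\qquad\beta_i=\gamma_i/K_i^{-},\qquad
b_{ij}=\begin{cases}k_{ij}\alpha_i&ij\text{ up,}\\
k_{ij}\beta_i&ij\text{ down,}\end{cases}
\]
with $\alpha_\top=\beta_\bot=0$. For $\gamma=(1,\ldots,1)$ the $b_{ij}$ are the
efficiencies. Call $(\alpha,\beta,\gamma)$ \emph{admissible} if
$\alpha_\top=\beta_\bot=0$ and all other entries are positive.

Conversely, any positive $b$ and any admissible $(\alpha,\beta,\gamma)$ come
from rate constants. The formulas above determine $K_i^{\pm}$ and $k_{ij}$, and
we may take all $\kappa_i^{\pm}$ equal to any $\kappa$ large enough to make the
dissociation constants positive. Define the polynomials
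\[
A=\val{\alpha},\qquad B=\val{\beta}/u,\qquad C=\val{\gamma}.
\]

\begin{lemma}
\label{param}The steady states of the class $(E,F,S)$ are positive. They are
given by
\begin{equation}
y_i=x\alpha_ip_i(u),\quad z_i=x\beta_ip_i(u)/u,\quad
s_i=x\gamma_ip_i(u)/e,\quad u=e/f,
\label{state}
\end{equation}
where $(e,f,x)$ ranges over the positive solutions of
\begin{equation}
e+xA(u)=E,\quad f+xB(u)=F,\quad xC(u)/e+xA(u)+xB(u)=S.
\label{three}
\end{equation}
A steady state is nondegenerate if and only if the map
$\Psi:(e,f,x)\mapsto(E,F,S)$ defined by (\ref{three}) has invertible derivative
there.
\end{lemma}

\begin{proof}
Put $q_i=s_i/\gamma_i$. At a steady state $y_i=e\alpha_iq_i$ and
$z_i=f\beta_iq_i$. Since $E,F,S>0$, it follows that $e,f>0$ and $q\neq0$. Now
$v_{ij}=fq_ib_{ij}(u)$, so $\dot t=0$ says that $q$ solves (\ref{price}). Thus
$q=(x/e)p(u)$ for some $x>0$, which gives (\ref{state}) and (\ref{three}). The
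steps are reversible.

Consider the linearization of the unrestricted system at such a state. In a
vector of its kernel, the variations of $e,f,s$ determine those of $y,z$. If
$e$ and $f$ do not vary, then the variation of $q$ solves (\ref{price}). So the
kernel has dimension at most $3$, and hence equals the tangent space of the
three-dimensional family (\ref{state}). The state is degenerate exactly when a
nonzero vector of this space leaves the totals unchanged.
\end{proof}

\subsection{Elimination}

Replace $e,f$ by $e/E,f/F$, and replace $A(u),B(u),C(u)$ by
$A(ru)/E$, $B(ru)/F$, $C(ru)/E$, where $r=E/F$. With $\sigma=S-E-F$, the system
(\ref{three}) becomes
\begin{equation}
e+xA=1,\qquad f+xB=1,\qquad xC/e=\sigma+Ee+Ff,\qquad e=uf.
\label{normal}
\end{equation}
Put $d=A-B$, $D=A-uB$ and
\begin{equation}
P=(1-u)CD-\sigma udD-u(Eu+F)d^{2}.
\label{P}
\end{equation}

\begin{lemma}
\label{elim}For positive $u\neq1$, the system (\ref{normal}) has a positive
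solution with ratio $u$ if and only if $P(u)=0$ and $d(u)/(1-u)>0$. The
solution is then unique, with $x=(1-u)/D$ and $f=d/D$. For $u=1$ there is
exactly one positive solution if $d(1)=0$, and none otherwise.
\end{lemma}

\begin{proof}
The first two equations and $e=uf$ give $xD=1-u$. For $u\neq1$ this yields the
stated $x$ and $f$. Since $D/(1-u)=d/(1-u)+B$, both are positive exactly when
$d/(1-u)>0$. The third equation then becomes $P=0$.

For $u=1$ we need $A(1)=B(1)$. In that case $f=e$ and $x=(1-e)/A(1)$, and the
third equation reads
\[
\frac{(1-e)C(1)}{eA(1)}=\sigma+(E+F)e .
\]
On $(0,1]$ the left side decreases from $\infty$ to $0$, while the right side
increases to $S>0$.
\end{proof}

\subsection{The index}

The \emph{index} of a nondegenerate steady state with Jacobian $J$ is the sign
of $\det(-J)$. A stable state has index $+1$. The next lemma is a standard use
of the Brouwer degree (compare \cite{CFMW}).

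\begin{lemma}
\label{index}If all steady states of a class are nondegenerate, then their
indices sum to $1$.
\end{lemma}

\begin{proof}
Let $X$ be the vector field, and let $\omega^{*}$ be a positive state of the
class. At a boundary state $\omega$ some concentration vanishes, and the
corresponding component of $X(\omega)$ is nonnegative. Hence
$(1-r)X(\omega)+r(\omega^{*}-\omega)\neq0$ for $0<r\leq1$. This also holds for
$r=0$, by Lemma \ref{param}. So $-X$ has the same degree as
$\omega\mapsto\omega-\omega^{*}$, namely $1$.
\end{proof}

\section{Proofs}

\subsection{Value conservation and cancellation}

For $\varphi\in\mathbb{R}^m$ define
\[
(U\varphi)_i=\sum_{ij\text{ up}}b_{ij}(\varphi_j-\varphi_i),\qquad
(V\varphi)_i=\sum_{ij\text{ down}}b_{ij}(\varphi_i-\varphi_j).
\]
Multiplying (\ref{price}) by $\varphi_j$ and summing over $j$, we get
\begin{equation}
u\val{U\varphi}=\val{V\varphi}.
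\label{shift}
\end{equation}
If $g_\top=0$, then $U\varphi=g$ has a unique solution with $\varphi_\top=0$,
found by descending through the levels. Likewise, if $g_\bot=0$, then
$V\varphi=g$ has a unique solution with $\varphi_\bot=0$.

\begin{lemma}
\label{span}Let $\rho$ be the monic greatest common divisor of
$p_1,\ldots,p_m$. Then the prices span the space of all multiples of $\rho$ of
degree at most $m-1$. In particular $\pi(b)=m-\deg\rho$.
\end{lemma}

\begin{proof}
Suppose $\val{g}$ has degree at most $m-2$. Then $g_\top=0$ by Lemma
\ref{ends}, so $g=U\varphi$ for some $\varphi$, and $u\val{g}$ lies in the span
by (\ref{shift}). Let $\rho'$ be a monic element of least degree in the span.
By what we just showed, the span contains all multiples of $\rho'$ of degree at
most $m-1$. It contains nothing else, since a nonzero remainder modulo $\rho'$
would have smaller degree. Hence $\rho'=\rho$.
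\end{proof}

\begin{proposition}
\label{generic}Outside the zero set of a nonzero polynomial in $b$, we have
$\pi(b)=m$.
\end{proposition}

\begin{proof}
Regard the weights as indeterminates, and let $\rho\in\mathbb{Q}[b,u]$ divide
every $p_i$. The weight $b_{ij}$ does not influence $p_i$, because no tree
directed towards $i$ has an edge leaving $i$. So $b_{ij}$ does not occur in
$\rho$. This holds for every edge, so $\rho\in\mathbb{Q}[u]$. Hence $\rho$
divides each coefficient of $p_\bot$, viewed as a polynomial in $b$. A tree of
down edges contributes the coefficient $1$, so $\rho$ is constant.

By Gauss's lemma the prices are coprime in $\mathbb{Q}(b)[u]$. The proof of
Lemma \ref{span} is valid over the field $\mathbb{Q}(b)$, and shows that the
prices are linearly independent over it. So the determinant of their
coefficient matrix is a nonzero polynomial in $b$.
\end{proof}

When $\pi(b)=m$, every polynomial of degree at most $m-1$ is $\val{g}$ for a
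unique $g$. By Lemma \ref{ends}, the entry $g_\bot$ has the sign of its
constant term, and $g_\top$ has the sign of its coefficient of $u^{m-1}$.

\subsection{Reference weights}

Define $b^{0}$ as follows. The short up edges leaving $i$ share the total
weight $\alpha_i^{0}=n-|i|$ equally. The short down edges leaving $i$ share the
total weight $\beta_i^{0}=|i|$ equally. All other edges have weight $0$. From
now on let
\[
g_i=\frac{|i|\,(n-|i|)}{n-1}.
\]

\begin{lemma}
\label{W}Let $b$ be positive and sufficiently close to $b^{0}$. Then
$W=\val{g}/u$ is a polynomial of degree $m-3$ that is positive on $[0,\infty)$.
Moreover there are vectors $\bar\alpha,\bar\beta$, with
$\bar\alpha_\top=\bar\beta_\bot=0$ and all other entries positive, such that
\[
\val{\bar\alpha}=(1+u)W,\qquad\val{\bar\beta}=u(1+u)W,
\]
and $(\bar\alpha,\bar\beta)\to(\alpha^{0},\beta^{0})$ as $b\to b^{0}$.
\end{lemma}

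\begin{proof}
Solve $V\varphi=g$ and $U\psi=g$ with $\varphi_\bot=\psi_\top=0$, and put
\[
\bar\alpha=U\varphi+g,\qquad\bar\beta=g+V\psi .
\]
By (\ref{shift}) we have $\val{U\varphi}=W$ and $\val{V\psi}=u^{2}W$, which
gives the two identities.

The solutions $\varphi,\psi$ are defined and continuous at $b=b^{0}$ as well.
There they depend only on the level $k$, with
\[
\varphi_k-\varphi_{k-1}=\frac{n-k}{n-1},\qquad
\psi_{k+1}-\psi_k=\frac{k}{n-1}.
\]
So at $b^{0}$, on level $k$,
\[
\bar\alpha=\frac{(n-k)(n-k-1)+k(n-k)}{n-1}=n-k,\qquad
\bar\beta=\frac{k(n-k)+k(k-1)}{n-1}=k.
\]
This proves the convergence, and hence the positivity. Clearly $W(u)>0$ for
$u>0$. Finally, by Lemma \ref{ends}, $\bar\alpha_\bot>0$ gives $W(0)>0$, and
$\bar\beta_\top>0$ gives $\deg W=m-3$.
\end{proof}

\subsection{Placing the steady states}

Fix distinct positive numbers $u_1,\ldots,u_{2m-4}$, none equal to $1$, and put
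$Q=\prod_j(u-u_j)$.

\begin{lemma}
\label{sqrt}There are real polynomials $h$ and $\Gamma$, with $\deg h<m-3$ and
$\deg\Gamma=m-1$, such that
\[
\Gamma W-uh^{2}=Q.
\]
The constant term and the leading coefficient of $\Gamma$ are positive.
\end{lemma}

\begin{proof}
If $m=3$, take $h=0$ and $\Gamma=Q/W$. Otherwise, $\mathbb{R}[u]/(W)$ is a
product of local rings, one for each real root of $W$ and one for each pair of
conjugate nonreal roots. Since $W$ has no root in $[0,\infty)$, both $u$ and
$Q$ are units in this ring. A real root of $W$ is negative, and $Q$ is positive
there because it has even degree. So $-Q/u$ is a nonzero square in each residue
field, whether that field is $\mathbb{R}$ or $\mathbb{C}$. By Hensel's lemma it
is a square in $\mathbb{R}[u]/(W)$.

Choose $h$ of degree less than $m-3$ with $h^{2}\equiv-Q/u$, and put
$\Gamma=(Q+uh^{2})/W$. The numerator is monic of degree $2m-4$ and has constant
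term $Q(0)>0$. The remaining claims follow.
\end{proof}

\begin{proposition}
\label{many}Let $b$ be as in Lemma \ref{W}, with $\pi(b)=m$. For all small
$\delta>0$ there is an admissible $(\alpha,\beta,\gamma)$ for which the class
$E=F=1$, $S=2$ has exactly $2m-3$ steady states. They are nondegenerate, and
their ratios $e/f$ are $1,u_1,\ldots,u_{2m-4}$. As $\delta\to0$ we have
$(\alpha,\beta)\to(\bar\alpha,\bar\beta)$, and $e,f,s_i\to0$ at each of these
states.
\end{proposition}

\begin{proof}
For $\varepsilon>0$ put
\[
H=(1+u)W,\qquad w=W+\varepsilon h,\qquad
C_0=u(W+2\varepsilon h)+\varepsilon^{2}\Gamma .
\]
The terms of order $0$ and $1$ in $\varepsilon$ cancel in $C_0W-uw^{2}$, so
Lemma \ref{sqrt} gives
\begin{equation}
C_0H-u(1+u)w^{2}=\varepsilon^{2}(1+u)Q.
\label{key}
\end{equation}
Write $C_0=\val{\gamma^{0}}$. As $\varepsilon\to0$ we have $\gamma^{0}\to g$,
and $g$ is positive at the intermediate forms. Also $\gamma^{0}_\bot$ and
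$\gamma^{0}_\top$ are positive for every $\varepsilon>0$, since the constant
term of $C_0$ and its coefficient of $u^{m-1}$ are those of
$\varepsilon^{2}\Gamma$. Fix $\varepsilon$ so small that $\gamma^{0}$ is
positive and $w(u_j)>0$ for all $j$.

Now define $\alpha,\beta,\gamma$ by prescribing
\[
A=H-\delta uw,\qquad B=H-\delta w,\qquad C=\delta^{2}C_0 .
\]
Since $\deg A\leq m-2$ and $uB$ vanishes at $0$, we have
$\alpha_\top=\beta_\bot=0$. As $\delta\to0$ we have
$(\alpha,\beta)\to(\bar\alpha,\bar\beta)$. So the data are admissible for small
$\delta$.

In Lemma \ref{elim} we now have $\sigma=0$, $d=\delta(1-u)w$ and $D=(1-u)H$.
By (\ref{key}),
\[
P=\delta^{2}\varepsilon^{2}(1-u)^{2}(1+u)Q .
\]
So there is one steady state for each $u_j$, with $x=1/H$ and $f=\delta w/H$.
There is one more with $u=1$, and there are no others.

To check nondegeneracy, use the coordinates $(u,f,x)$. An invertible
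combination of the equations (\ref{three}), with smooth coefficients, is
\begin{equation}
(1-u)(xH-1)=0,\qquad f+xB-1=0,\qquad xC-u(1+u)f^{2}=0 .
\label{regular}
\end{equation}
Near $u_j$, the first two equations have invertible derivative in $(x,f)$, and
give $x=1/H$ and $f=\delta w/H$. The left side of the third then equals
$\delta^{2}\varepsilon^{2}(1+u)Q/H^{2}$, which has a simple zero at $u_j$. At
the state with $u=1$ we have $xH\neq1$, for otherwise the same substitution
would give $Q(1)=0$. So the differential of the first equation is a nonzero
multiple of that of $u$. The derivative of the other two in $(f,x)$ has
determinant $C+4fB>0$. By Lemma \ref{param} all the states are nondegenerate.

Finally, $f=\delta w/H\to0$ at $u_j$, and $2f^{2}=xC\leq C/B\to0$ at $u=1$.
Since $e=uf$ and $\sum s_i=e+f$, the last claim follows.
\end{proof}

\begin{example}
For the chain, $p_i$ is a constant multiple of $u^{i}$, so $A,B,C$ can be any
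polynomials of degrees $n-1,n-1,n$ with positive coefficients. For $n=3$ take
$H=(1+u)^{2}$, $w=5u+29$, $C_0=u^{3}+7u^{2}+384u+210$ and $\delta=1/30$. Then
\[
C_0H-u(1+u)w^{2}=(1+u)(u-2)(u-3)(u-5)(u-7),
\]
and there are five steady states, with $e/f=1,2,3,5,7$.
\end{example}

\subsection{Fast binding}

We turn to stability. Take all $\kappa_i^{\pm}$ equal to $\kappa$, keeping
$K_i^{\pm}$ and $k_{ij}$ fixed. By Lemma \ref{param}, neither the steady states
nor their nondegeneracy depend on $\kappa$. Letting $\kappa\to\infty$ amounts
to the total quasi-steady-state approximation of \cite{BBS}.

Use $(t,y,z)$ as coordinates on the class. At a steady state, denote the
variation of $t$ by $\tau$, so that $\sum\tau_i=0$. Denote the variation of
$(y,z)$ by $\eta=(\eta^{+},\eta^{-})$, with
$\eta^{+}_\top=\eta^{-}_\bot=0$. The last equation of (\ref{ode}) is linear in
$(y,z)$, and we write it as $\dot\tau=L\eta$. Let $M\tau$ be the unique
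minimizer, over $\eta$, of
\begin{multline*}
2\Phi(\tau,\eta)=\sum_{i\neq\top}\frac{(\eta_i^{+})^{2}}{y_i}
+\sum_{i\neq\bot}\frac{(\eta_i^{-})^{2}}{z_i}\\
+\sum_i\frac{(\tau_i-\eta_i^{+}-\eta_i^{-})^{2}}{s_i}
+\frac{(\sum\eta_i^{+})^{2}}{e}+\frac{(\sum\eta_i^{-})^{2}}{f}.
\end{multline*}
Then $R=LM$ is a linear map of the $(m-1)$-dimensional space
$\{\sum\tau_i=0\}$ to itself.

\begin{lemma}
\label{fast}As $\kappa\to\infty$, $m-1$ eigenvalues of the Jacobian converge to
those of $R$. The real parts of the other $2m-2$ tend to $-\infty$.
\end{lemma}

\begin{proof}
Since $K_i^{+}=es_i/y_i$ and $K_i^{-}=fs_i/z_i$, linearizing (\ref{ode}) gives
\[
\dot\eta_i^{+}=-\kappa es_i\,\partial\Phi/\partial\eta_i^{+},\qquad
\dot\eta_i^{-}=-\kappa fs_i\,\partial\Phi/\partial\eta_i^{-}.
\]
Thus $\dot\eta=-\kappa\Lambda(\eta-M\tau)$, where $\Lambda$ is the product of a
positive diagonal matrix and a symmetric positive definite one. In particular
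$\Lambda$ has positive eigenvalues. The Jacobian is
\[
J=\begin{pmatrix}0&L\\ \kappa\Lambda M&-\kappa\Lambda\end{pmatrix}.
\]
The limit of $J/\kappa$ has $2m-2$ negative eigenvalues, which proves the
second claim. For the first, note that
\[
\frac{\det(\lambda-J)}{\det(\lambda+\kappa\Lambda)}
=\det\left(\lambda-L(\lambda+\kappa\Lambda)^{-1}\kappa\Lambda M\right).
\]
The right side converges to $\det(\lambda-R)$ uniformly on compact sets, and
Hurwitz's theorem applies.
\end{proof}

\subsection{Saturated enzymes}

By Proposition \ref{generic}, there is a sequence of positive weights
$b\to b^{0}$ with $\pi(b)=m$. Apply Proposition \ref{many} to each term, with
the same numbers $u_j$ throughout. Choose $\delta$ so small at each term that,
along the sequence, $(\alpha,\beta)\to(\alpha^{0},\beta^{0})$ and $e,f,s_i\to0$
at all the steady states. Fix $u\in\{1,u_1,\ldots,u_{2m-4}\}$, and follow the
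steady state with this ratio. A superscript $0$ will denote a limit along the
sequence.

The limits $k_{ij}^{0}$ are positive on short edges and zero on the others.
They sum to $1$ over the up edges leaving $i\neq\top$, and over the down edges
leaving $i\neq\bot$. By (\ref{state}) and (\ref{three}),
\[
y_i=(1-e)\alpha_ip_i/\val{\alpha},\qquad z_i=(1-f)\beta_ip_i/\val{\beta}.
\]
The limiting prices are positive, since the short edges form a strongly
connected graph. So $y_i^{0}>0$ for $i\neq\top$, and $z_i^{0}>0$ for
$i\neq\bot$. By (\ref{state}) the fraction
\[
\theta_i=\frac{y_i^{0}}{y_i^{0}+z_i^{0}}=\frac{u(n-|i|)}{u(n-|i|)+|i|}
\]
depends only on the level of $i$. At a steady state there is no net flow from
the levels $\leq k$ to the levels $>k$. In the limit this gives
\begin{equation}
\sum_{|i|=k}y_i^{0}=\sum_{|i|=k+1}z_i^{0}=:\mu_k>0\qquad(0\leq k<n).
\label{mu}
\end{equation}

\begin{lemma}
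\label{limit}The maps $R$ converge to the map $R^{0}$ given by
\[
(R^{0}\tau)_j=\sum_{ij\text{ up}}k_{ij}^{0}\eta_i^{+}
+\sum_{ij\text{ down}}k_{ij}^{0}\eta_i^{-}-\tau_j,
\]
where
\begin{equation}
\eta_i^{+}=\theta_i\tau_i+\xi\theta_iz_i^{0},\qquad
\eta_i^{-}=\tau_i-\eta_i^{+},
\label{eta}
\end{equation}
and the number $\xi$ is determined by $\sum\eta_i^{+}=0$.
\end{lemma}

\begin{proof}
Fix $\tau$. Let $\eta$ minimize
$\sum(\eta_i^{+})^{2}/y_i^{0}+\sum(\eta_i^{-})^{2}/z_i^{0}$ subject to
$\eta^{+}+\eta^{-}=\tau$ and $\sum\eta_i^{+}=0$. The constraints can be met
because there is an intermediate form, and they imply $\sum\eta_i^{-}=0$. The
minimizer is unique, and Lagrange multipliers give (\ref{eta}).

The last three terms of $\Phi$ vanish at $\eta$. The inequality
$\Phi(\tau,M\tau)\leq\Phi(\tau,\eta)$ therefore shows that $M\tau$ stays
bounded. Since $s_i,e,f\to0$, it also shows that every limit point of $M\tau$
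satisfies the constraints and does at least as well as $\eta$. Hence
$M\tau\to\eta$, and the formula follows on applying the limit of $L$.
\end{proof}

\begin{proposition}
\label{normalstab}At least $m-2$ of the $m-1$ eigenvalues of $R^{0}$, counted
with multiplicity, have negative real part.
\end{proposition}

\begin{proof}
Let a bar denote summation over a level, and put $\mu_{-1}=\mu_n=0$. Since
$\theta$ is constant on levels, $\xi$ and $\bar\eta^{\pm}$ depend only on
$\bar\tau$. The level sums of $R^{0}\tau$ are
\[
(\bar R\bar\tau)_k=c_{k-1}-c_k,\qquad\text{where }
c_k=\bar\eta_k^{+}-\bar\eta_{k+1}^{-}
\]
for $0\leq k<n$, and $c_{-1}=c_n=0$. So the subspace $N=\{\bar\tau=0\}$ is
invariant, and $R^{0}$ induces $\bar R$ on the quotient. We treat the two
separately.

On $N$ we have $\xi=0$. Hence $R^{0}=\Pi^{\mathsf{T}}-I$ there, where
$\Pi_{ij}=\theta_ik_{ij}^{0}$ on up edges and
$\Pi_{ij}=(1-\theta_i)k_{ij}^{0}$ on down edges. The matrix $\Pi$ is stochastic
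and irreducible. So its eigenvalues lie in the closed unit disc, and the only
fixed vectors of $\Pi^{\mathsf{T}}$ are the multiples of a positive vector.
Since $N$ contains no positive vector, all eigenvalues of $R^{0}$ on $N$ have
negative real part.

On the quotient, put $\lambda_k=(\bar\tau_k-\xi\mu_k)/(\mu_k+\mu_{k-1})$. By
(\ref{mu}) and (\ref{eta}),
\[
\bar\eta_k^{+}=\mu_k(\lambda_k+\xi),\qquad
\bar\eta_k^{-}=\mu_{k-1}\lambda_k,\qquad
c_k=\mu_k(\lambda_k+\xi-\lambda_{k+1}).
\]
Let primes refer to a second vector $\bar\tau'$, and define
\[
(\bar\tau',\bar\tau)=\sum_{k=0}^{n-1}
\frac{(\bar\eta')_k^{+}\,\bar\eta_k^{+}
+(\bar\eta')_{k+1}^{-}\,\bar\eta_{k+1}^{-}}{\mu_k}
=\sum_{k=0}^{n}\lambda_k'\bar\tau_k .
\]
The second equality uses $\sum\bar\eta_k^{+}=0$. The first expression shows
that this is an inner product. Since $\sum c_k=0$, we get
\[
(\bar\tau',\bar R\bar\tau)=\sum_{k=0}^{n-1}c_k(\lambda_{k+1}'-\lambda_k')
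=-\sum_{k=0}^{n-1}\frac{c_kc_k'}{\mu_k}.
\]
Thus $\bar R$ is self-adjoint and negative semidefinite, and all $c_k$ vanish
on its kernel. There $\lambda_k=\lambda_0+k\xi$, and the relation
$\sum\bar\eta_k^{-}=0$ determines $\lambda_0$ from $\xi$. So the kernel has
dimension at most one.
\end{proof}

\section{Proof of Theorem \ref{upper}}

For the chain the count of steady states is due to Wang and Sontag \cite{WS},
and we follow their plan of bounding the roots of a single polynomial.

\medskip
\begin{proof}
Take $\gamma=(1,\ldots,1)$ and write $\pi=\pi(b)$. The common factor $\rho$ of
Lemma \ref{span} is monic and divides $p_\bot$, so it is positive on
$[0,\infty)$. Divide all the prices by $\rho$; in (\ref{three}) this only
rescales $x$. By Lemmas \ref{ends} and \ref{span} we then have
\[
\deg A\leq\pi-2,\qquad\deg B=\pi-2,\qquad\deg C=\pi-1,\qquad A(0),C(0)>0,
\]
and $A,B,C$ are positive on $(0,\infty)$. These properties survive the
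rescaling that leads to (\ref{normal}).

It follows from (\ref{P}) that $P$ has odd degree $2\pi-1$, positive leading
coefficient and positive constant term. So it has a negative root, and at most
$2\pi-2$ positive roots counted with multiplicity. We apply Lemma \ref{elim}
in two cases.

Suppose $d(1)=0$. Then $D(1)=0$ too, and $(1-u)^{2}$ divides $P$. So there are
at most $2\pi-4$ steady states with $u\neq1$, and one with $u=1$.

Suppose $d(1)\neq0$. Then no steady state has $u=1$, and $P(1)=-Sd(1)^{2}<0$.
Let $I$ be the largest open interval in $(0,\infty)$ that has $1$ as an
endpoint and on which $d/(1-u)<0$. Its other endpoint is $0$, or $\infty$, or a
positive zero of $d$. At a positive zero of $d$ we have $P=(1-u)^{2}BC>0$, so
in each case $P$ is positive near that endpoint. Hence $P$ has a root in $I$,
and this root gives no steady state. Again there are at most $2\pi-3$.

Finally, suppose that a class has $l$ stable steady states. They persist, and
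remain stable, when the totals are changed slightly. By Sard's theorem we may
thus assume that $(E,F,S)$ is a regular value of $\Psi$, so that all steady
states are nondegenerate. By Lemma \ref{index} at least $l-1$ of them have
index $-1$. Therefore $2l-1\leq2\pi-3$.
\end{proof}

\section{Proof of Theorem \ref{lower}}

\begin{proof}[Completion of the proof]
Each term of the sequence constructed before Lemma \ref{limit} has exactly
$2m-3$ steady states in the class $E=F=1$, $S=2$, all nondegenerate. By Lemma
\ref{limit} and Proposition \ref{normalstab}, we can fix a term for which, at
every one of these states, $R$ has at least $m-2$ eigenvalues with negative
real part. Now take $\kappa$ large. By Lemma \ref{fast}, at each steady state
all eigenvalues of the Jacobian, with at most one exception, have negative real
part.

An exceptional eigenvalue must be real, since nonreal eigenvalues come in
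conjugate pairs. It is nonzero by nondegeneracy. So each steady state either is
stable and has index $+1$, or has exactly one positive eigenvalue and index
$-1$. By Lemma \ref{index} the $2m-3$ indices sum to $1$. Hence exactly $m-1$
of the steady states are stable.
\end{proof}

\end{document}
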